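\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\bq}{\overline{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Whitham's equations for large, non-analytic modulations of unstable roll-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

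\begin{document}
\maketitle

\noindent{\bf MR Subject Classification}: 35Q35, 35B10, 35A35, 35B27, 93B05.

\begin{center}{\bf Abstract.}\end{center}

We validate Whitham's averaged equations for the roll-waves of the Saint-Venant system studied by Noble and Rodrigues, in which viscosity acts on the discharge. Any smooth solution of the averaged system with distinct characteristic speeds, of any size and on any bounded time interval, is followed to all orders by exact solutions. Neither analyticity nor stability is assumed, and all these waves are in fact unstable. The approximation is uniform for the discharge. For the height it is uniform outside a set whose density is smaller than any power of the modulation parameter. The proof turns a short-wave instability into a control encoded in the initial data.

\section{Introduction}

Our aim is to show that smooth solutions of an averaged modulation system describe actual shallow flows for as long as they exist. The height $h$ and the discharge $q$ of the flow obey
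\begin{equation}\label{sv}
\partial_t h+\partial_x q=0,\qquad
\partial_t q+\partial_x\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)=h-\frac{q^2}{h^2}+\delta\partial_x^2q .
\end{equation}
We fix $\delta>0$ and $F>1$, which includes the range $F>2$ where roll-waves are constructed. These periodic travelling waves depend on two parameters. When the parameters vary on a scale $1/\eps$, they formally solve a first order system, the Whitham system \cite{Whitham,Serre}.

Noble and Rodrigues \cite[Theorem 1]{NR}, building on \cite{D3S}, justified this system for solutions that are analytic in a strip and at a small distance $\eta$ from a constant. They assume strict hyperbolicity and an invertibility property of Bloch operators, and they reach a time $T_1/\eps$ with $T_1$ dictated by the proof. The parameters of their solutions agree with the prescribed ones up to $\OO(\eps+\eta^2)$, and the phase contains a shift $\OO(\eta^2/\eps)$ that is not identified.

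Results on other equations are of two kinds. Those of \cite{DS,BKS,HRS} need no stability, but hold for analytic data and short times. Those of Bridges, Kostianko and Zelik \cite{BKZ}, for the defocusing Schr\"odinger equation, and of M\'etivier and Zumbrun \cite{MZ}, for reaction-diffusion systems, allow large non-analytic modulations, but rest on the stability of the waves. So do the large-time asymptotics of \cite{JNRZ}. The extension of \cite{MZ} to equations with conservation laws is listed there as an open problem, and in \cite{HRS} stability is regarded as indispensable once analyticity is dropped. For \eqref{sv} the second route is closed: we shall see that every roll-wave is unstable.

Theorem~\ref{main} below needs neither analyticity nor stability. It applies to smooth solutions of the Whitham system of any amplitude, without localization, on the whole of any interval $[0,T_0]$ where they exist. The characteristic speeds must be distinct but need not be real, and nothing is assumed about Bloch operators at non-zero Floquet exponents. The phase is identified, and the error is $\OO(\eps)$ at leading order and $\OO(\eps^n)$ after $n$ correctors. The price is that the height is approximated only outside a set of density $\OO(\eps^\infty)$, hence in uniformly local $L^p$ norms for all $p<\infty$. In the regime of \cite{NR}, analytic data and short times, classical tools allow one to take this set empty, still at any amplitude.

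The proof exploits the instability. At very small scales $h$ solves a bistable differential equation in time, and a roll-wave sits on its unstable branch. A tiny change of the initial height near a point makes that point leave the branch at a time of our choice. We let a very small proportion of points do so, and their distribution acts on the mean flow as a control. The key step is Proposition~\ref{control}: these controls and their Lie brackets approximate any force in the momentum equation. We prove it by continuing the differential equation to complex heights and letting two conjugate solutions pass close to vacuum.

Several tools are borrowed. The reduction to a differential equation at each point goes back to Andrews \cite{Andrews} and Pego \cite{Pego}, and the averaging of density oscillations to Serre \cite{Serre91}; see \cite{Tzavaras} for non-monotone pressures. The freedom offered by an unstable phase is known for forward-backward diffusion \cite{Terracina}. Generating brackets by fast oscillations is classical in control theory \cite{Liu,ABS}, and our final iteration is that of Graves \cite{Graves}.

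Section~2 gathers the assumptions and Section~3 the formal expansions. Section~4 studies the short waves. The main theorem is stated and proved in Section~5, except for the analytic case, which is treated in the appendix. Section~6 says what is left open.

\section{Set-up}

\subsection{Roll-waves}

A roll-wave is a solution $(H,Q)(kx+\omega t)$ of \eqref{sv} with $H,Q$ positive, $1$-periodic and non-constant, $k>0$ and $c=-\omega/k>0$. Then $Q=cH-\bq$ for a constant $\bq$, and
\begin{equation}\label{profil}
\delta k^2cH''-k\Big(\frac{\bq^2}{H}+\frac{H^2}{2F^2}\Big)'+H-\Big(c-\frac{\bq}{H}\Big)^2=0 .
\end{equation}
We translate profiles so that $H'(0)=0$. As $H$ is not constant, $H''(0)\neq0$. Averages over a period are written $\av{\cdot}$, and $M=\av{H}$, $N=\av{Q}$. We keep two standing assumptions of \cite[Section 2.2]{NR}.
\begin{itemize}
\item[(A1)] We are given roll-waves depending smoothly on $(k,\bq)$ in an open set $\mathcal U$. At each of them, the differential of the left-hand side of \eqref{profil} with respect to $(H,c)$ maps $H^2_{\rm per}\times\R$ onto $L^2_{\rm per}$.
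\item[(A2)] $\partial_{\bq}M\neq0$ on $\mathcal U$.
\end{itemize}

\subsection{Abstract set-up}

For $U=(h,q)$ let $G(U)=q^2/h+h^2/(2F^2)$ and $S(U)=h-q^2/h^2$. System \eqref{sv} is equivalent to $\PP(U)=0$, where
$$
\PP(U)=\big(\partial_th+\partial_xq,\ \partial_tq+\partial_x\sigma-S(U)\big),\qquad \sigma=G(U)+\delta\partial_th .
$$
On travelling waves with profile $\bU=(\bh,\bfq)$ it reduces to
$$
\Pi(\bU,k,\omega)=\big(\omega\bh'+k\bfq',\ \omega\bfq'+kG(\bU)'+\delta k\omega\bh''-S(\bU)\big).
$$

\begin{lemma}\label{iso}
For any integer $r\geq0$, the differential of $(\bU,\omega)\mapsto(\Pi,\av{\bh},\bh'(0))$ at a wave of the family is an isomorphism from $(H^{r+2}_{\rm per})^2\times\R$ onto $\{f\in H^{r+1}_{\rm per}\,|\,\av f=0\}\times H^r_{\rm per}\times\R^2$.
\end{lemma}

Indeed, write $\omega=-kc$ and $\bfq=c\bh-\bq+z$ with $\av z=0$. Then $\Pi_1=kz'$ determines $z$, and for $z=0$, $-\Pi_2$ is the left-hand side of \eqref{profil}. By (A1) and elliptic regularity its differential in $(H,c,\bq)$ is onto. It has index $2$, so its kernel is spanned by $(H',0,0)$ and $(\partial_{\bq}H,\partial_{\bq}c,1)$. The last two components of our map send these vectors to $(0,H''(0))$ and $(\partial_{\bq}M,0)$, which are independent.\cqfd

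We write $C_b^\infty$ for functions bounded with all their derivatives, and $BUC$ for bounded uniformly continuous functions. The operators $J_x=(1+\partial_x)^{-1}$ and $J_t=(1+\partial_t)^{-1}$ are convolutions with integrable kernels.

\section{Formal derivation of modulated solutions}

\subsection{First order Whitham's equations}

In the variables $(X,T)=(\eps x,\eps t)$ the Whitham system reads
\begin{equation}\label{whitham}
\partial_Tk=\partial_X\omega(k,\bq),\qquad \partial_TM(k,\bq)+\partial_XN(k,\bq)=0 .
\end{equation}
By (A2), $(k,M)$ are local coordinates on $\mathcal U$. Let $(a_{ij})$ be the Jacobian matrix of $(\omega,-N)$ in these coordinates. Our last assumption is weaker than strict hyperbolicity.
\begin{itemize}
\item[(A3)] $\Delta=(a_{11}-a_{22})^2+4a_{12}a_{21}$ does not vanish on $\mathcal U$.
\end{itemize}

From now on $(k,\bq)\in C_b^\infty(\R\times[0,T_0])$ is a solution of \eqref{whitham} with values in a compact subset of $\mathcal U$. We extend it to $\R^2$, as a function with the same regularity and a relatively compact range in $\mathcal U$, and set $\bU^0(y,X,T)=(H,Q)(y;(k,\bq)(X,T))$. We choose $\phi^0$ with $\nabla\phi^0=(k,\omega)$ for $0\leq T\leq T_0$. We extend it by letting $\partial_T\phi^0$ pass from $\omega$ to $-1$ through a cut-off in $T$. Thus $\nabla\phi^0\in C_b^\infty(\R^2)$ and $\sup\partial_T\phi^0<0$.

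For $r_1,r_2\in C_b^\infty(\R\times[0,T_0])$ the linearized system
\begin{equation}\label{linwhit}
\partial_T\varphi=a_{11}\partial_X\varphi+a_{12}\mathsf m+r_1,\qquad
\partial_T\mathsf m=\partial_X(a_{21}\partial_X\varphi+a_{22}\mathsf m)+r_2
\end{equation}
has a solution in the same space, depending linearly and continuously on $(r_1,r_2)$. If $\Delta>0$, we solve by characteristics the strictly hyperbolic system for $(\partial_X\varphi,\mathsf m)$ with zero data, and integrate the first equation from $\varphi(\cdot,0)=0$. If $\Delta<0$, then $a_{12}$ stays away from zero and we eliminate $\mathsf m$. This leaves a uniformly elliptic second order equation for $\varphi$ with no term of order zero. Its homogeneous Dirichlet problem in the strip is solved by the maximum principle and Schauder estimates.

\subsection{Higher order approximations}

We recast the construction of \cite[Section 3.2]{NR} so as to allow source terms. For families of functions of $(y,X,T)$, $1$-periodic in $y$, the notation $\OO(\eps^n)$ applies to every derivative. A \emph{modulation} is a family $(\bU,\phi)=(\bU^0,\phi^0)+\OO(\eps)$ defined for all $T$, with $\phi$ independent of $y$. It represents the function
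$$
U(x,t)=\bU\big(\phi(\eps x,\eps t)/\eps,\eps x,\eps t\big),
$$
which is bounded in $C_b^\infty(\R^2)$ uniformly in $\eps$. Then $\PP(U)$ is represented by $\PP^\eps(\bU,\phi)$, obtained by replacing $\partial_x,\partial_t$ with $D_x=\partial_X\phi\,\partial_y+\eps\partial_X$ and $D_t=\partial_T\phi\,\partial_y+\eps\partial_T$. We say that $\br=(\br_1,\br_2)$ has \emph{order $n$} if $\br=\OO(\eps^n)$ and $\av{\br_1}=\OO(\eps^{n+1})$ for $0\leq T\leq T_0$. Since
\begin{equation}\label{mean}
\av{\PP_1^\eps(\bU,\phi)}=\eps\,(\partial_T\av{\bh}+\partial_X\av{\bfq}),
\end{equation}
system \eqref{whitham} implies that $\PP^\eps(\bU^0,\phi^0)$ has order $1$.

\begin{lemma}\label{step}
Let $(\bU,\phi)$ be a modulation and let $\br$ have order $n\geq1$. There is $(\bV,\varphi)=\OO(1)$ such that $\PP^\eps(\bU+\eps^n\bV,\phi+\eps^n\varphi)-\PP^\eps(\bU,\phi)+\br$ has order $n+1$.
\end{lemma}

The increment of $\PP^\eps$ is $\eps^n\dd\Pi(\bV,\partial_X\varphi,\partial_T\varphi)+\OO(\eps^{n+1})$, with $\dd\Pi$ taken at $(\bU^0,k,\omega)$. In view of \eqref{mean} it suffices to solve
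$$
\begin{array}{rcl}
\dd\Pi(\bV,\partial_X\varphi,\partial_T\varphi)&=&-\eps^{-n}(\br_1-\av{\br_1},\br_2),\\[.5ex]
\partial_T\av{\bV_1}+\partial_X\av{\bV_2}&=&-\eps^{-n-1}\av{\br_1}.
\end{array}
$$
Impose $\partial_y\bV_1|_{y=0}=0$ and set $\mathsf m=\av{\bV_1}$. By Lemma~\ref{iso} the first line gives $(\bV,\partial_T\varphi)$ as an affine function of $(\partial_X\varphi,\mathsf m)$. Its linear part is the differential of the family of waves in the coordinates $(k,M)$. We are thus left with a system \eqref{linwhit}. We solve it and extend $(\bV,\varphi)$ to all $T$.\cqfd

Apply the lemma repeatedly, starting from $(\bU^0,\phi^0)$, with $\br$ the current residual and with the right-hand sides above replaced by their limits as $\eps\to0$. This yields correctors $(\bU^j,\phi^j)\in C_b^\infty$, $j\geq1$, independent of $\eps$, such that the residual of $\sum_{j\leq n}\eps^j(\bU^j,\phi^j)$ has order $n+1$. We denote by $U_\eps^{(n)}=(h_\eps^{(n)},q_\eps^{(n)})$ the function represented by this sum. Uniformly on $\R^2$, $U_\eps^{(n+1)}-U_\eps^{(n)}=\OO(\eps^n)$ and
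\begin{equation}\label{leading}
U^{(1)}_\eps=(H,Q)\big(\phi^0/\eps+\phi^1;k,\bq\big)+\OO(\eps).
\end{equation}

\section{Short-wave analysis}

Two very close points see almost the same $q$ and $\sigma$, but may carry different heights. In this section $x$ is frozen, $U=(h,q)$ is a continuous function of $t\in\R$, called a \emph{signal}, and a dot is a time derivative.

\subsection{Instability and paths}

A \emph{path} is a height $p=h+w$ with the same $q$ and $\sigma$ as $U$. This means $\delta\dot w=G(h,q)-G(h+w,q)$, that is
\begin{equation}\label{ode}
\dot w=\mu(U,w)\,w,\qquad \mu(U,w)=\frac1\delta\Big(\frac{q^2}{h(h+w)}-\frac{2h+w}{2F^2}\Big).
\end{equation}
A signal is \emph{admissible} if $C_0^{-1}\leq h,q\leq C_0$ and
\begin{equation}\label{adm}
\int_t^{t'}\mu(U,0)\ \geq\ \frac{t'-t}{C_0}-C_0\qquad\text{for all }t\leq t' .
\end{equation}

\begin{lemma}\label{unstable}
There is $C_0$ such that, for any modulation and $\eps$ small enough, the signals
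\begin{equation}\label{trace}
t\mapsto\bU\Big(y+\int_0^t\partial_T\phi(X,T+\eps t')\,\dd t',X,T+\eps t\Big),\qquad (y,X,T)\in\R^3,
\end{equation}
are admissible, as are all signals within a fixed uniform distance of them.
\end{lemma}

Averaging \eqref{profil} gives $\av{Q^2/H^2}=M$, so that
$$
\av{\mu(\bU^0,0)}=(1-F^{-2})M/\delta>0 .
$$
The oscillating part of $\mu(\bU^0,0)$ is $\partial_y\Xi$ with $\Xi\in C_b^\infty$. Along \eqref{trace} it equals $\frac{\dd}{\dd t}(\Xi/\partial_T\phi)+\OO(\eps)$. This gives \eqref{adm}, and doubling $C_0$ takes care of nearby signals.\cqfd

We fix this $C_0$. Let $w^{s,\zeta}$ solve \eqref{ode} with $w^{s,\zeta}(s)=\zeta$, and set
$$
f_U^{s,\zeta}=\big(w^{s,\zeta},\ S(h+w^{s,\zeta},q)-S(h,q)\big),\qquad Y_U^{s,\zeta}=\partial_\zeta f_U^{s,\zeta}.
$$
For such pairs we write $|f|_1=|f_1|+|\dot f_1|+|f_2|$. Differentials with respect to the signal are denoted by $\dd$.

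\begin{lemma}\label{paths}
There are $0<\zeta_0<W$ and $a>0$ such that the following holds uniformly for admissible signals, with $I=\,]\zeta_0/2,\zeta_0[$.
\begin{itemize}
\item[(i)] Positive solutions of \eqref{ode} are global in the future, and $[0,W]$ is forward invariant. If $w(s)\in\C$ and $|w(s)|\leq\zeta_0$, then for $t\leq s$ the solution exists, $|w|\leq\min(W,h/2)$ and $|w(t)|\leq Ce^{-a(s-t)}|w(s)|$.
\item[(ii)] For $\zeta\in I$ and $t'$ between $s$ and $t$, the function $\psi=\partial_\zeta w^{s,\zeta}$ satisfies $0<\psi(t)\leq Ce^{-a|t-t'|}\psi(t')$.
\item[(iii)] For $\zeta\in I$ and $n\geq0$,
$$
|\dd^nY_U^{s,\zeta}(V_1,\dots,V_n)(t)|_1\leq C_ne^{-a|t-s|}\prod_{i}\sup_{[s,t]}|V_i| .
$$
\end{itemize}
\end{lemma}

Take $W$ such that $\mu<0$ for $w\geq W$. Take $r\leq\min(W,1/(2C_0))$ such that $|\mu(U,w)-\mu(U,0)|\leq1/(2C_0)$ for $|w|\leq r$. As long as $|w|\leq r$ on $[t,t']$,
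\begin{equation}\label{growth}
|w(t)|\leq e^{C_0}e^{-(t'-t)/(2C_0)}|w(t')| .
\end{equation}
This proves (i) with $\zeta_0=re^{-C_0}/2$. Applied from the last time when $w=\zeta$, it also shows that $w^{s,\zeta}\geq e^{-C_0}\zeta$ for $t\geq s$. Now
$$
\psi(t)=\frac{w(t)}{\zeta}\exp\int_s^tw\,\partial_w\mu,\qquad \partial_w\mu\leq-\frac1{2\delta F^2}.
$$
The integrand is below a negative constant for $t\geq s$ and is integrable for $t\leq s$. With \eqref{growth} this gives (ii).

Finally, $\ell=\log w$ solves $\dot\ell=\mu(U,e^\ell)$, whose right-hand side has bounded derivatives for $\ell\leq\log W$. The linearized propagator $\exp\int_{t'}^tw\,\partial_w\mu$ is bounded for $t'$ between $s$ and $t$. By induction, for $n\geq1$, $\dd^n\ell(t)$ and $\dd^n\log\psi(t)$ are bounded by a polynomial in $|t-s|$ times $\prod\sup_{[s,t]}|V_i|$. Since $Y=\psi\,(1,\partial_hS(p,q))$ and $\delta\dot\psi=-\partial_hG(p,q)\psi$, (iii) follows from (ii) after decreasing $a$.\cqfd

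\subsection{Controls and their brackets}

Let $\GG$ be the space of functions $\Gamma(s,\zeta)$ on $\R\times\overline I$ that are bounded and continuous together with $\partial_\zeta\Gamma$, and vanish at both ends of $I$. Its norm is $\|\partial_\zeta\Gamma\|_\infty$. We set
$$
Y_U[\Gamma]=\iint\Gamma(s,\zeta)\,Y_U^{s,\zeta}\,\dd s\,\dd\zeta .
$$
When $|f|_1$ is bounded, we define $R_Uf=(\wt h,\wt q)$ as the bounded solution of
\begin{equation}\label{R}
\wt q=-\dot f_1,\qquad \delta\partial_t\wt h+\dd G(U)(\wt h,\wt q)=f_2 .
\end{equation}
As $\partial_hG(U)=-\delta\mu(U,0)$, by \eqref{adm} it is unique and is obtained by integrating from $+\infty$ against an exponentially decaying kernel. The \emph{bracket} of $\Gamma,P\in\GG$ is
$$
B_U[\Gamma,P]=\dd Y_U[\Gamma]\big(R_UY_U[P]\big)-\dd Y_U[P]\big(R_UY_U[\Gamma]\big).
$$
By Lemma~\ref{paths}(iii), after decreasing $a$ again, its kernel satisfies
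\begin{equation}\label{kernel}
\big|\dd Y^{s,\zeta}(RY^{s',\zeta'})(t)\big|_1\leq Ce^{-a(|t-s|+|t-s'|)} .
\end{equation}
Given $C_1$, let $\mathcal K$ be the set of admissible signals with $\|\dot U\|_{W^{1,\infty}}\leq C_1$.

\begin{proposition}\label{control}
For any $\eta>0$ there are $P_1,\dots,P_J\in\GG$ and $C$ with the following property. For all $U\in\mathcal K$ and $g\in W^{1,\infty}(\R)$ there exist $\Gamma_0,\dots,\Gamma_J\in\GG$, of norm at most $C\|g\|_{W^{1,\infty}}$, such that
$$
\sup_\R\Big|Y_U[\Gamma_0]+\sum_{j=1}^JB_U[\Gamma_j,P_j]-(0,g)\Big|_1\leq\eta\,\|g\|_{W^{1,\infty}} .
$$
\end{proposition}

We deduce this from a qualitative statement. Let $\mathcal Z$ be the space of $f\in C^1\times C^0$ such that $(1+t^2)|f(t)|_1$ vanishes at infinity, normed by the supremum of this quantity.

\begin{lemma}\label{dense}
Let $U\in\mathcal K$ and let $g$ be continuous with compact support. Then $(0,g)$ lies in the closed span in $\mathcal Z$ of the $Y_U[\Gamma]$ and $B_U[\Gamma,P]$, with $\Gamma,P$ supported in $|s|\leq1$.
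\end{lemma}

Admit the lemma and let $\|g\|_{W^{1,\infty}}=1$. Choose a smooth $\vartheta\geq0$, supported in $[-1,1]$, with $\sum_{n\in\Z}\vartheta(\cdot-n)=1$. The pairs $(U(\cdot+n),\vartheta g(\cdot+n))$ lie in a fixed set that is compact for locally uniform convergence. By Lemma~\ref{paths}(iii), \eqref{kernel} and dominated convergence, the elements of $\mathcal Z$ listed in the lemma depend continuously on $U$ for this convergence. A finite covering therefore provides a finite list $(P_j)$, and bounded controls $\Gamma_j^n$, which approximate each $(0,\vartheta g(\cdot+n))$ within $\eta/8$ in $\mathcal Z$. Translating back and summing over $n$ gives an error at most $\eta/2$.

It remains to use finitely many patterns rather than all their translates. Take $\Gamma_0=\sum_n\Gamma_0^n(\cdot-n)$ and, for each $j$ and each residue $r$ modulo $n_0$, the pair
$$
\sum_{n\equiv r}\Gamma_j^n(\cdot-n),\qquad \sum_{n\equiv r}P_j(\cdot-n).
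$$
By \eqref{kernel}, the brackets between different translates add up to $\OO(e^{-an_0/2})$. Choosing $n_0$ large proves Proposition~\ref{control}.\cqfd

The next two subsections prove Lemma~\ref{dense}. By the Hahn--Banach theorem, we may fix $\mathfrak m\in\mathcal Z'$ vanishing on the span, and we must show that $\mathfrak m(0,g)=0$. This functional integrates $f_1,\dot f_1,f_2$ against three measures of at most quadratic growth, and we let it act on complex functions. By Fubini's theorem and continuity, writing $Y^\zeta=Y_U^{0,\zeta}$,
\begin{equation}\label{annul}
\mathfrak m(Y^\zeta)=0,\qquad \mathfrak m\big(\dd Y^\zeta(RY^{\zeta'})-\dd Y^{\zeta'}(RY^\zeta)\big)=0,\qquad\zeta,\zeta'\in I .
\end{equation}

\subsection{Complex paths}

Here $\sigma$ is bounded and continuous, and we omit the argument $q$ of $G$ and $S$. Paths solve
\begin{equation}\label{path}
\delta\dot p=\sigma-\frac{q^2}{p}-\frac{p^2}{2F^2}.
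\end{equation}
For a non-real solution,
\begin{equation}\label{im}
\delta\frac{\dd}{\dd t}\log|\Im p|=\frac{q^2}{|p|^2}-\frac{\Re p}{F^2},\qquad
\delta\frac{\dd}{\dd t}\log(1+|p|^2)=-\frac{\Re p}{F^2}+\OO(1).
\end{equation}
Hence $(1+|p|^2)/|\Im p|$ grows at most exponentially, and the solution is global in the future and stays non-real. The forward flow of \eqref{ode} is thus a holomorphic injection of $\Sigma=\C\setminus\,]-\infty,0]$ into itself.

Call $(t_0,p_0)$ \emph{forward regular} if $p_0-h(t_0)\in\Sigma$. Call it \emph{backward regular} if the path through it satisfies $|w(s)|<\zeta_0$ for some $s\leq t_0$. Both conditions are open. Real data with $0<p_0<h(t_0)$ are backward regular. Indeed, $\dot p<0$ for small $p>0$, so the path stays in $]0,h[$ in the past, and there $\frac{\dd}{\dd t}\log|w|\geq\mu(U,0)$.

Uniformly on compact sets of forward regular data, $p$ and $1/p$ are bounded for $t\geq t_0$, and solutions of $\delta\dot\psi+\partial_hG(p)\psi=0$ satisfy there
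\begin{equation}\label{tail}
|\psi(t)|\leq Ce^{-a|t-t'|}|\psi(t')|,\qquad t'\text{ between }t_0\text{ and }t .
\end{equation}
To see this, fix $\zeta_1\in I$. By Koebe's growth theorem, univalent functions $f$ on $\Sigma$ satisfy $|f(\zeta)-f(\zeta_1)|\leq C|f'(\zeta_1)|$ on each compact subset, with $C$ independent of $f$. By Lemma~\ref{paths}(ii), $p$ therefore converges exponentially to the real path $h+w^{t_0,\zeta_1}$, and inherits \eqref{tail} from it. The same bounds hold for $t\leq t_0$ on compact sets of backward regular data, by Lemma~\ref{paths}(i) and \eqref{adm}.

Fix $t_\star\in\R$. For two paths $p,r$, define $\wt p$ and $Z(p,r)$ by
\begin{equation}\label{Z}
\begin{array}{c}
\delta\partial_t\wt p+\partial_hG(p)\wt p=S(r)+\partial_qG(p)\dot r,\qquad \wt p(t_\star)=0,\\[1ex]
Z(p,r)=\big(\wt p,\ \partial_hS(p)\wt p-\partial_qS(p)\dot r\big).
\end{array}
\end{equation}
Suppose that $p$ and $r$ depend holomorphically on $\alpha$ and $\beta$ respectively, in two discs. Suppose also that their data at $t_0$ lie in a compact regular set and that $\wt p(t_0)$ is bounded. Then on smaller discs and on the corresponding half-line,
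\begin{equation}\label{tailZ}
|\partial_\alpha\partial_\beta Z(p,r)(t)|_1\leq Ce^{-a|t-t_0|/2}.
\end{equation}
Indeed, \eqref{tail} bounds $\partial_\beta r$ and $\partial_\beta\dot r$, Duhamel's formula then bounds $\partial_\beta Z$, and Cauchy's estimate gives the derivative in $\alpha$.

Let $\mathcal D$ be the union, over $s\leq0$, of the images of $\Sigma\cap\{|w|<\zeta_0\}$ under the flow from time $s$ to time $0$. Each image is open, connected, and contains all small positive numbers. So $\mathcal D$ is a connected open set containing $I$. For $\zeta\in\mathcal D$ the path $p^\zeta=h+w^{0,\zeta}$ is global and regular in both directions. Every non-real path through a backward regular point is of this form. We claim that
\begin{equation}\label{annulZ}
\mathfrak m\Big(\partial_\zeta\partial_{\zeta'}\big[Z(p^\zeta,p^{\zeta'})-Z(p^{\zeta'},p^\zeta)\big]\Big)=0,\qquad\zeta,\zeta'\in\mathcal D .
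\end{equation}

By \eqref{tailZ} the left-hand side is holomorphic, so it suffices to take $\zeta,\zeta'\in I$. Vary the signal in the direction $RY^{\zeta'}$. By \eqref{R}, $q$ varies by $-\partial_{\zeta'}\dot p^{\zeta'}$ and $\sigma$ by $\partial_{\zeta'}S(p^{\zeta'})$. Linearizing \eqref{path} shows that the variation of $p^\zeta$ solves the same equation as $\partial_{\zeta'}\wt p$. The two differ by $\gamma\,\partial_\zeta p^\zeta$, where $\gamma(\zeta,\zeta')$ is smooth and independent of $t$. Since $Y^\zeta=\partial_\zeta(p^\zeta,S(p^\zeta))$,
$$
\dd Y^\zeta(RY^{\zeta'})=\partial_\zeta\partial_{\zeta'}Z(p^\zeta,p^{\zeta'})+\partial_\zeta(\gamma Y^\zeta).
$$
The first identity of \eqref{annul} shows that $\mathfrak m$ vanishes on the last term, and the second one then gives \eqref{annulZ}.

\subsection{Passing close to vacuum}

Let $t_\star$ range over the support of $g$; all estimates below are uniform in $t_\star$. Set $q_\star=q(t_\star)$ and $\lambda=2q_\star^2/\delta$. For small $\eta>0$, and $\alpha$ within distance $1/2$ of $i$ or of $-i$, let $p_\alpha$ be the path with $p_\alpha(t_\star)=\sqrt{\lambda\eta\alpha}$. Square roots are principal. Write
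$$
t=t_\star+\eta\tau,\qquad A_\alpha=\sqrt{\alpha-\tau},\qquad d=(\eta+|t-t_\star|)^{1/2},
$$
so that $d$ is comparable with $\sqrt\eta\,|A_\alpha|$. For $|p|\leq1$, \eqref{path} gives $\frac{\dd}{\dd t}p^2=-\lambda+\OO(|p|+|t-t_\star|)$. A continuity argument yields $\tau_0>0$ such that
\begin{equation}\label{inner}
p_\alpha=\sqrt{\lambda\eta}\,A_\alpha\,(1+\OO(d)),\qquad |t-t_\star|\leq\tau_0,\quad\eta\leq\tau_0 .
\end{equation}

We fix $\tau_0$ small and let $\eta\to0$. At $t_\star+\tau_0$ the paths are close to $\pm i\sqrt{\lambda\tau_0}$, hence in a fixed compact forward regular set. At $t_\star-\tau_0$ their real parts lie in a compact subset of $]0,\inf h[$. Their imaginary parts are $\OO(\sqrt\eta)$ there, because $|\Im p|$ increases on the window by \eqref{im}. So these data lie in a fixed compact backward regular set. In particular $p_\alpha=p^{\zeta(\alpha)}$ with $\zeta(\alpha)\in\mathcal D$ holomorphic. By \eqref{annulZ}, $\mathfrak m$ vanishes on
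$$
K_\eta^{t_\star}=\sqrt{\lambda\eta}\ \partial_\alpha\partial_\beta\big[Z(p_\alpha,p_\beta)-Z(p_\beta,p_\alpha)\big]_{(\alpha,\beta)=(i,-i)} .
$$

Let us compute $Z(p_\alpha,p_\beta)$ on the window. By \eqref{path} and \eqref{Z}, $z=p_\alpha\wt p$ solves
$$
\delta\dot z=\Big(\frac{\sigma}{p_\alpha}-\frac{3p_\alpha}{2F^2}\Big)z+p_\alpha S(p_\beta)+2q\dot p_\beta,\qquad z(t_\star)=0 .
$$
The coefficient and the source are $\OO(1/d)$. Hence $z=\OO(d)$, $\wt p=\OO(1)$ and $\partial_t\wt p=\OO(d^{-2})$. Inserting \eqref{inner} gives more precisely
$$
\delta z=-\sqrt{\lambda\eta}\ \Theta(\tau)+\OO(d^2),\qquad
\Theta(\tau)=\int_0^\tau\Big(\frac{\delta A_\alpha}{2A_\beta^2}+\frac{q_\star}{A_\beta}\Big).
$$
As $Z_2=\wt p+2q^2z/p_\alpha^4+2q\dot p_\beta/p_\alpha^2$, we obtain, with an error measured in $|\cdot|_1$,
\begin{equation}\label{blowup}
\sqrt{\lambda\eta}\,Z(p_\alpha,p_\beta)=\big(0,\eta^{-1}\mathsf z_{\alpha\beta}(\tau)\big)+\OO\Big(\frac{\sqrt\eta}{d^2}\Big),\qquad
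\mathsf z_{\alpha\beta}=-\frac{\Theta}{A_\alpha^4}-\frac{q_\star}{A_\alpha^2A_\beta}.
\end{equation}
Here $\mathsf z_{\alpha\beta}=\OO((1+|\tau|)^{-3/2})$. Since $A_\alpha^{-4}=\partial_\tau A_\alpha^{-2}$, an integration by parts gives $\int_\R\mathsf z_{\alpha\beta}=\frac\delta2\int_\R A_\alpha^{-1}A_\beta^{-2}$. When $\Im\alpha>0>\Im\beta$, we close the contour downwards for this integral and upwards for the symmetric one, and find
$$
\int_\R(\mathsf z_{\alpha\beta}-\mathsf z_{\beta\alpha})\,\dd\tau
=i\pi\delta\Big(\frac1{\sqrt{\alpha-\beta}}+\frac1{\sqrt{\beta-\alpha}}\Big)=\frac{i(1+i)\pi\delta}{\sqrt{\alpha-\beta}} .
$$
The mixed derivative of this function at $(i,-i)$ is $c_0=3i\pi\delta/16\neq0$.

Cauchy's estimates allow us to differentiate \eqref{blowup} in $(\alpha,\beta)$. On the window, therefore,
$$
K_\eta^{t_\star}=\big(0,\eta^{-1}\mathsf k(\tau,q_\star)\big)+\OO(\sqrt\eta\,d^{-2}),
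$$
where $\mathsf k$ is affine in $q_\star$, is $\OO((1+|\tau|)^{-3/2})$ and has integral $c_0$. Outside the window, \eqref{tailZ} with $t_0=t_\star\pm\tau_0$ gives $|K_\eta^{t_\star}|_1\leq C\sqrt\eta\,e^{-a|t-t_\star|/2}$. Integrated in $t_\star$, the errors are $\OO(\sqrt\eta\,|\log\eta|)$ in $\mathcal Z$, so that
$$
\int g(t_\star)K_\eta^{t_\star}\,\dd t_\star\ \longrightarrow\ (0,c_0g)\qquad\text{in }\mathcal Z .
$$
By Fubini's theorem $\mathfrak m$ vanishes on the left-hand side. This proves Lemma~\ref{dense}.\cqfd

\section{Nonlinear validation of the Whitham system}

\subsection{Main statement}

\begin{theorem}\label{main}
Let $F>1$, $\delta>0$, and assume {\rm(A1)--(A3)}. Let $T_0>0$ and let $(k,\bq)\in C_b^\infty(\R\times[0,T_0])$ be any solution of \eqref{whitham} with values in a compact subset of $\mathcal U$. There are positive constants $\eps_1$, $C$ and $(C_n)_{n\geq1}$ with the following property. For each $\eps\in\,]0,\eps_1[$ there exist a $C^\infty$ solution $(h_\eps,q_\eps)$ of \eqref{sv} on $\R\times[0,T_0/\eps]$ and a periodic union of intervals $E_\eps\subset\R$ such that $C^{-1}\leq h_\eps,q_\eps\leq C$ and, for every $n\geq1$,
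\begin{align*}
\sup_{t\in[0,T_0/\eps]}\ \sup_{x\in\R}\,|q_\eps-q_\eps^{(n)}|(x,t)&\leq C_n\eps^n,\\
\sup_{t\in[0,T_0/\eps]}\ \sup_{x\notin E_\eps}|h_\eps-h_\eps^{(n)}|(x,t)&\leq C_n\eps^n,\\
\sup_{x\in\R}\,\big|E_\eps\cap[x,x+1]\big|&\leq C_n\eps^n .
\end{align*}
If moreover $\Delta>0$ and $(k,\bq)(\cdot,0)$ has a bounded holomorphic extension to a strip, then on some smaller interval $[0,T_1/\eps]$ there are such solutions with $E_\eps=\emptyset$.
\end{theorem}

In particular, by \eqref{leading}, the solutions stay $\OO(\eps)$-close to the modulated roll-wave $(H,Q)(\phi^0/\eps+\phi^1;k,\bq)$ in $L^p_{\rm ul}\times L^\infty$, for every $p<\infty$, up to time $T_0/\eps$.

\subsection{Relaxed solutions}

We first reduce the problem to a controlled system. The operators of Section~4 now act at each fixed $x$, and we set $\II f=(-\partial_tf_1,f_2)$. Let $0<\beta<1/2$. A \emph{relaxed solution} of mass $\beta$ on $[0,t_0]$ consists of
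\begin{itemize}
\item a function $U\in BUC(\R^2)^2$ whose signals $U(x,\cdot)$ are admissible;
\item a bounded continuous density $\rho(x,s,\zeta)\geq0$ on $\R^2\times I$, uniformly Lipschitz in $x$, supported in a bounded range of $s$, with $\iint\rho\,\dd s\,\dd\zeta\leq\beta$;
\end{itemize}
such that, in the sense of distributions on $\R\times\,]0,t_0[$,
\begin{equation}\label{relax}
\PP(U)=\II\iint\rho\,f_U^{s,\zeta}\,\dd s\,\dd\zeta .
\end{equation}

\begin{proposition}\label{realize}
For any relaxed solution and any $\eta>0$, system \eqref{sv} has a $C^\infty$ solution on $\R\times[0,t_0]$ that is uniformly $\eta$-close to $(h+w,q)$. Here $0\leq w\leq W$, and $w$ vanishes for $x$ outside a $1$-periodic union of intervals of density at most $2\beta$.
\end{proposition}

Applying $J_x$ to the momentum equation, in the spirit of \cite{Andrews,Pego}, shows that for bounded solutions \eqref{sv} is equivalent to
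\begin{equation}\label{mild}
\begin{array}{l}
\displaystyle q(t)=e^{\delta t\partial_x^2}q(0)+\int_0^te^{\delta(t-t')\partial_x^2}(S-\partial_xG)(t')\,\dd t',\\[2ex]
\displaystyle (\delta h+J_xq)(t)=(\delta h+J_xq)(0)+\int_0^t\big[J_x(G+S)-G-\delta(q-J_xq)\big]\dd t'.
\end{array}
\end{equation}
Once the first line is inserted in the left-hand side of the second, this is a semilinear Volterra equation in $BUC(\R)^2$ with a kernel $\OO(1+(t-t')^{-1/2})$. Picard's iteration and the singular Gronwall lemma give the following fact.
\begin{itemize}
\item[(S)] Let a function with values in a compact subset of $\{h>0\}$ solve \eqref{mild} on $[0,t_0]$ up to a uniform error $\theta$, with $\theta e^{Ct_0}$ small. Then any datum $\theta$-close to its initial value generates a solution that stays $C\theta e^{Ct_0}$-close to it. The constants depend only on the compact set.
\end{itemize}
We may take the datum in $C_b^\infty$. The solution is then smooth in $x$, because the flow is smooth and commutes with translations, and it is smooth in $t$ by \eqref{sv}.

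Now let $\nu_x$ be the image of $\rho(x,\cdot)\,\dd s\,\dd\zeta$ under $(s,\zeta)\mapsto w^{s,\zeta}(x,0)$, completed to a probability measure on $[0,W]$ by an atom at $0$. Let $h^\nu,G^\nu,S^\nu$ be the averages of $p$, $G(p,q)$, $S(p,q)$ over the paths $p=h+w^{0,\zeta}$, with $\zeta$ distributed according to $\nu_x$. All these paths share the same $\sigma$, so $\delta\partial_tp+G(p,q)=\delta\partial_th^\nu+G^\nu$, and \eqref{relax} reads
$$
\partial_th^\nu+\partial_xq=0,\qquad\partial_tq+\partial_xG^\nu=S^\nu+\delta\partial_x^2q .
$$
Consequently, for any $\zeta\in BUC(\R;[0,W])$, the pair $(h+w^{0,\zeta(x)},q)$ satisfies \eqref{mild}, except that $G^\nu,S^\nu$ stand for $G,S$ under the heat kernel and under $J_x$. We must choose $\zeta$ so that this makes little difference.

Let $\zeta_x$ be the non-decreasing function on $]0,1[$ with law $\nu_x$, extended periodically. It vanishes on $]0,1-\beta[$. The map $x\mapsto\zeta_x\in L^1$ is uniformly continuous, since the $L^1$ distance of such functions is the Kantorovich distance of their laws. Let $\zeta_x^\theta$ be a mollification of $\zeta_x$ at scale $\theta\leq\beta/2$; it is $2W\theta$-close to $\zeta_x$ in $L^1$. Take $\zeta(x)=\zeta_x^\theta(nx)$ with $n$ a large integer. This function has the required support. Freezing the slow variable on each period shows that the integrals of $G-G^\nu$ and $S-S^\nu$ over intervals of length at most $1$ are $\OO(\theta)+o(1)$ as $n\to\infty$, uniformly in the interval and in $t\leq t_0$. These differences are bounded, so their convolutions with any fixed $L^1$ kernel tend to zero uniformly when $n\to\infty$ and then $\theta\to0$. By dominated convergence in time, so does the error in \eqref{mild}. We conclude with (S).\cqfd

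\noindent{\bf Remark:} the same argument applies to an exact roll-wave, with $\zeta$ a bump of arbitrarily small height and sufficiently thin support. By Lemma~\ref{paths}(i) the bump grows to height $\zeta_0$. Thus every roll-wave of \eqref{sv} is unstable in the uniform norm.

\subsection{Approximate solutions}

As $\rho$ must be non-negative, we look for it near a small positive density. Fix an integer $m\geq3$. Let $\gamma$ be smooth and non-decreasing, zero near $-\infty$, constant near $+\infty$, with $\gamma'=1$ on $[-2,T_0+2]$. We take
\begin{equation}\label{rho}
\rho=\eps^{m+1}\gamma'(\eps s)-\partial_\zeta\Gamma,
\end{equation}
with $\Gamma(x,\cdot)\in\GG$ supported in $-2\leq\eps s\leq T_0+2$. The mass of $\rho$ is $\OO(\eps^m)$. Since $\partial_sf^{s,\zeta}=-\zeta\mu(U(s),\zeta)Y^{s,\zeta}$, and $f^{s,\zeta}(t)\to0$ as $s\to+\infty$, integrations by parts turn \eqref{relax} into
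\begin{equation}\label{relax2}
\begin{array}{c}
\PP(U)=\II\big(\eps^mb(U)+Y_U[\Gamma]\big),\\[1ex]
\displaystyle b(U)=\iint\gamma(\eps s)\,\zeta\,\mu(U(s),\zeta)\,Y_U^{s,\zeta}\,\dd s\,\dd\zeta .
\end{array}
\end{equation}
By Lemma~\ref{paths}(iii), $b$ has bounded differentials of all orders, uniformly in $\eps$.

The map $b$ also respects the two-scale structure. If $U$ is represented by a modulation, then $b(U)$ is represented by a function $\mathbf b(y,X,T)$: the value at $t=0$ of the same integral, computed with $\gamma(T+\eps s)$ and the signal \eqref{trace}. The derivatives of this signal in $(y,X,T)$ grow polynomially in $t$, uniformly in $\eps$. So Lemma~\ref{paths}(iii) gives $\mathbf b=\OO(1)$. It also shows that $\mathbf b$ changes by $\OO(\eps^n)$ when $(\bU,\phi)$ does. The source $\eps^m(-D_t\mathbf b_1,\mathbf b_2)$ therefore has order $m$, and its variation under such a change has order $m+n$.

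Start from $\sum_{j<m}\eps^j(\bU^j,\phi^j)$ and apply Lemma~\ref{step} repeatedly, with this source included in the residual. Setting $\kappa=\eps^{m+2}$, we obtain a function $U_b$, represented by a modulation, such that
\begin{equation}\label{Ub}
\begin{array}{l}
U_b=U_\eps^{(m-1)}+\OO(\eps^{m-1}),\\[.5ex]
\mathrm{Res}:=\PP(U_b)-\eps^m\II b(U_b)=\OO(\eps\kappa^5)\quad\text{on }\Omega=\R\times\,]0,T_0/\eps[ .
\end{array}
\end{equation}
From now on $Y$, $R$, $B$ and all differentials are taken at $U_b$ unless a subscript says otherwise, and $L=\dd\PP(U_b)$. Constants do not depend on $\eps$.

\subsection{Spaces and linear estimates}

Let $\mathcal V=BUC(\R^2)^2$. Let $\mathcal F$ be the space of $f$ with $f_1,\partial_tf_1,f_2\in BUC(\R^2)$, normed by $\sup|f|_1$. Residuals are measured in the Banach space $\mathcal W$ of distributions $r=Lv+\II f$ on $\Omega$, with the quotient norm
$$
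\|r\|_*=\inf\big\{\|v\|_{\mathcal V}+\|f\|_{\mathcal F}\ \big|\ r=Lv+\II f\text{ on }\Omega\big\}.
$$
Integrating the first component of $\mathrm{Res}$ in time gives $\|\mathrm{Res}\|_*\leq C\kappa^5$.

If $f\in\mathcal F$, $\partial_t^2f_1\in BUC$ and $Rf=(\wt h,\wt q)$, then \eqref{R} yields
\begin{equation}\label{LR}
LRf=\II(\partial_xf+\mathcal Mf),\qquad\mathcal Mf=\big(-\wt h,\ \partial_t\wt q-\dd S(\wt h,\wt q)\big).
\end{equation}
Therefore
\begin{equation}\label{dx}
\|\II\partial_xf\|_*\leq C\big(\|f\|_{\mathcal F}+\|\partial_t^2f_1\|_\infty\big).
\end{equation}
Writing $i\xi e^{i\xi x}f=\partial_x(e^{i\xi x}f)-e^{i\xi x}\partial_xf$, we deduce that oscillating terms are small:
\begin{equation}\label{osc}
\|\II(e^{i\xi x}f)\|_*\leq C|\xi|^{-1}\big(\|f\|_{\mathcal F}+\|\partial_xf\|_{\mathcal F}+\|\partial_t^2f_1\|_\infty\big).
\end{equation}

Let $\chi$ be a cut-off function equal to $1$ on $[-1,T_0+1]$ and supported in $[-2,T_0+2]$. For $\Gamma\in\GG$ we write $\wt\Gamma=\chi(\eps s)\Gamma$.

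\begin{lemma}\label{linear}
There are $P_1,\dots,P_J\in\GG$ and $C$ such that the following holds for small $\eps$. For $u=(v,\Gamma_0,\dots,\Gamma_J)$ in $\mathcal X=\mathcal V\times C_b^3(\R_x;\GG)^{J+1}$, set
$$
\mathcal Au=Lv-\II\Big(Y[\wt\Gamma_0]+\sum_{j=1}^JB[\wt\Gamma_j,\wt P_j]\Big).
$$
Then for any $r\in\mathcal W$ there is $u$ with $\|u\|\leq C\|r\|_*$ and $\|\mathcal Au-r\|_*\leq\frac12\|r\|_*$.
\end{lemma}

We may assume that $r=\II f$ with $\|f\|_{\mathcal F}\leq2$, and look for a bounded $u$ with error at most $1/2$. We first remove high frequencies. Let $\mathcal H=1+\partial_t-\delta\partial_x^2$ and define $v_f=(h_f,q_f)$ and $z_f$ by
$$
\begin{array}{c}
h_f=-\mathcal H^{-1}\big[(1+\partial_t)f_1+\partial_xJ_tf_2\big],\qquad
q_f=\mathcal H^{-1}\big[\delta\partial_x\partial_tf_1+(1-J_t)f_2\big],\\[.5ex]
z_f=J_xJ_tf_2 .
\end{array}
$$
One checks that $\partial_th_f+\partial_xq_f=-\partial_tf_1$ and $\partial_t(q_f+\delta\partial_xh_f)=f_2-J_tf_2-q_f$. Hence
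$$
\II f-Lv_f=\big(0,\ z_f+q_f+\dd S\,v_f+\partial_x(z_f-\dd G\,v_f)\big),
$$
and \eqref{dx} gives $\|\II f\|_*\leq C\|(v_f,z_f)\|_\infty$. Now $(v_f,z_f)$ is the convolution of $(f_1,\partial_tf_1,f_2)$ with a fixed kernel in $L^1(\R^2)$. Applying the estimate to the difference, we may replace $f$ by a mollification at a fixed small scale, with an error at most $1/4$. For the mollified $f$,
$$
\II f=L(-f_1,0)-(0,g),\qquad\|g\|_{C_b^1(\R^2)}\leq C_2 .
$$

We take $v=(-f_1,0)$. The signals of $U_b$ lie in a fixed set $\mathcal K$. Apply Proposition~\ref{control}, with $\eta=1/(16C_2)$, to $(U_b,g)(n\theta,\cdot)$ for each $n\in\Z$, and glue the controls with the partition of unity $\vartheta(x/\theta-n)$. Since $g$ and the operators $Y$ and $B[\cdot,P_j]$ are Lipschitz in $x$, the error in $\mathcal F$ is at most $1/8$ for a fixed small $\theta$. Finally, by Lemma~\ref{paths}(iii) and \eqref{kernel}, inserting the cut-offs changes the result by $\OO(e^{-a/(2\eps)})$ for $-1\leq t\leq T_0/\eps+1$, hence also in $\mathcal W$.\cqfd

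\subsection{From residuals to exact solutions}

We realize the brackets by oscillations of wavelength $\kappa^2$. Write $\mathsf c_j=\cos(jx/\kappa^2)$ and $\mathsf s_j=\sin(jx/\kappa^2)$. For $u\in\mathcal X$, with sums over $1\leq j\leq J$, set
\begin{align*}
\Gamma^\flat&=\kappa\sum\mathsf c_j\,\wt P_j,& V^\flat&=\kappa^3\sum j^{-1}\mathsf s_j\,RY[\wt P_j],\\
\Gamma^\sharp&=2\kappa^{-3}\sum j\,\mathsf s_j\,\wt\Gamma_j,& V^\sharp&=-2\kappa^{-1}\sum\mathsf c_j\,RY[\wt\Gamma_j],\\
\Gamma&=\wt\Gamma_0+\Gamma^\flat+\Gamma^\sharp,& V&=v+V^\flat+V^\sharp,
\end{align*}
and
$$
\Phi(u)=\PP(U_b+V)-\II\big(\eps^mb(U_b+V)+Y_{U_b+V}[\Gamma]\big).
$$
We work in the ball $\|u\|\leq\kappa^{9/2}$. There $V=\OO(\kappa^3)$ and $\Gamma=\OO(\kappa)$ in uniform norms, with Lipschitz constants $\OO(\kappa^{-1})$ and $\OO(\kappa^{-3})$ with respect to $u$. We claim that $\Phi$ maps this ball to $\mathcal W$ and that
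\begin{equation}\label{claim}
\|\Phi(0)\|_*\leq C\kappa^5,\qquad \mathrm{Lip}(\Phi-\mathcal A)\to0\quad\text{as }\eps\to0 .
\end{equation}

The amplitudes multiplying $\mathsf c_j,\mathsf s_j$ below are built from $\wt P_j,\wt\Gamma_j$ with $Y$, $R$, $\mathcal M$, $\dd Y$, $\dd b$ and at most one $\partial_x$. They have bounded derivatives $\partial_x^i\partial_t^l$ for $i\leq2$ and all $l$. In $x$ this follows from Lemma~\ref{paths}(iii) and the chain rule, and in $t$ from \eqref{ode} and \eqref{R}. So \eqref{osc} gains a factor $\kappa^2$ on every oscillating term. Up to signs, $\Phi(u)-\mathcal Au$ is the sum of the following terms.
\begin{enumerate}
\item \emph{Constant terms.} Besides $\mathrm{Res}$, they are $LV^\flat-\II Y[\Gamma^\flat]$, $\eps^m\II\dd b(V^\flat)$ and $\II\dd Y[\Gamma^\flat](V^\flat)$. By \eqref{LR} the first one equals $\kappa^3\sum j^{-1}\mathsf s_j\,\II(\partial_x+\mathcal M)Y[\wt P_j]$. The products $\mathsf c_j\mathsf s_l$ have mean zero. So all three oscillate with amplitude $\OO(\kappa^3)$, and are $\OO(\kappa^5)$ in $\mathcal W$.
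\item \emph{Linear oscillating terms.} Likewise, $LV^\sharp-\II Y[\Gamma^\sharp]$ and $\eps^m\II\dd b(V^\sharp)$ oscillate with amplitude $\OO(\kappa^{-1}\|u\|)$, and are $\OO(\kappa\|u\|)$.
\item \emph{The resonant term}
$$
\II\Big(\dd Y[\Gamma^\sharp](V^\flat)+\dd Y[\Gamma^\flat](V^\sharp)-\sum B[\wt\Gamma_j,\wt P_j]\Big).
$$
The means of $2\mathsf s_j\mathsf s_l$ and $2\mathsf c_j\mathsf c_l$ are $1$ if $j=l$ and $0$ otherwise. The non-oscillating part thus cancels by the definition of $B$, and the rest is $\OO(\kappa^2\|u\|)$.
\item \emph{Other linear terms.} These are $\eps^m\II\dd b(v)$, $\II\dd Y[\Gamma^\flat](v)$ and $\II\dd Y[\wt\Gamma_0](V^\flat)$, which are $\OO(\eps^m\|u\|)$.
\item \emph{The quadratic term} $\II\dd Y[\wt\Gamma_0+\Gamma^\sharp](v+V^\sharp)$. It is a bilinear expression of norm $\OO(\kappa^{-4})$, so its Lipschitz constant on the ball is $\OO(\kappa^{1/2})$.
\item \emph{Second order Taylor remainders} in $V$ of $\PP$, $\eps^m\II b$ and $\II Y[\Gamma]$. That of $\PP$ has the form $(0,g_1+\partial_xg_2)$ and is estimated by \eqref{dx}. They are $\OO(\kappa^6)$, with Lipschitz constant $\OO(\kappa^3\kappa^{-1}+\kappa^6\kappa^{-3})$.
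\end{enumerate}
This proves \eqref{claim}.

Set $u_0=0$, and let $u_{n+1}-u_n$ be given by Lemma~\ref{linear} for $r=-\Phi(u_n)$. For small $\eps$, \eqref{claim} gives by induction $\|\Phi(u_{n+1})\|_*\leq\frac34\|\Phi(u_n)\|_*$ and $\|u_n\|\leq C\kappa^5\leq\kappa^{9/2}$. The limit solves $\Phi(u)=0$, which is \eqref{relax2}. The density \eqref{rho} is non-negative, since $|\partial_\zeta\Gamma|\leq C\eps^{m+2}$ and $\gamma'(\eps s)=1$ on the support of $\Gamma$. We have obtained a relaxed solution on $[0,T_0/\eps]$, of mass $\OO(\eps^m)$, at distance $\OO(\eps^{m-1})$ from $U_\eps^{(m-1)}$.

By Proposition~\ref{realize}, for $\eps$ below some $\eps_m$ there are a smooth solution of \eqref{sv} and a set $E_\eps$ of density at most $\eps^{m-2}$ such that $|q_\eps-q_\eps^{(m-1)}|\leq\eps^{m-2}$ everywhere and $|h_\eps-h_\eps^{(m-1)}|\leq\eps^{m-2}$ outside $E_\eps$. The upper and lower bounds of the solution depend only on $C_0$ and $W$. We may assume that $\eps_m$ decreases to $0$, and that $|U_\eps^{(m-1)}-U_\eps^{(n+1)}|\leq\eps^n$ for $\eps\leq\eps_m$ and $n\leq m-2$. Using the $m$-th construction when $\eps_{m+1}<\eps\leq\eps_m$ gives a single family that works for every $n$. This proves Theorem~\ref{main}, apart from its last assertion, for which see the appendix.\cqfd

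\section{Conclusion}

For system \eqref{sv}, smooth solutions of the Whitham system are realized by exact flows on their whole interval of existence. This requires no smallness, analyticity or stability, and holds in both the hyperbolic and the elliptic regime. As the waves are unstable, the initial data have to be chosen, as they are in \cite{NR}.

The result falls short of the best conceivable one in three respects. First, we have neither proved nor disproved that $E_\eps$ can be taken empty in general; on $E_\eps$ our solutions carry thin spikes of height of order one. Second, (A3) excludes changes of type. For the main assertion it serves only to solve \eqref{linwhit}, and any other condition ensuring this would do. Third, the form of the viscosity matters. With the more physical term $\delta\partial_x(h\partial_x(q/h))$, equation \eqref{path} becomes $\delta\dot p=\sigma-p^2/(2F^2)$ along particle trajectories. It has no unstable positive solution, and our method gives nothing for that model.

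\appendix
\section{Analytic data}

We prove the last assertion of Theorem~\ref{main} by optimal truncation, using formal norms in the manner of \cite{BK}. Since $\Delta>0$, the correctors of Section~3 are determined by $\partial_y\bh^j|_{y=0}=0$ and by $\phi^j=\av{\bh^j}=0$ at $T=0$. Regard $(\mathsf k,\varpi)=\nabla\phi$ as unknowns. The formal series in $\eps$ then solves
\begin{equation}\label{formal}
\begin{array}{c}
\PP^\eps-(\av{\PP_1^\eps},0)=0,\qquad\av{\bh}=\mathsf m,\qquad\partial_y\bh|_{y=0}=0,\\[1ex]
\displaystyle\mathsf k=k|_{T=0}+\int_0^T\partial_X\varpi,\qquad\mathsf m=M|_{T=0}-\int_0^T\partial_X\av{\bfq}.
\end{array}
\end{equation}
The family of waves is analytic, by Lemma~\ref{iso} and the implicit function theorem. So $(k,M)|_{T=0}$ is bounded and holomorphic in a strip.

Fix $X_0\in\R$. For formal series $f=\sum f_{nij}\,\eps^n(X-X_0)^iT^j$ with coefficients in a Banach algebra, set
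$$
\|f\|=\sum\frac{i!\,j!}{(n+i+j)!}\,r^{3n+i+2j}\,\|f_{nij}\| .
$$
By Vandermonde's identity this is an algebra norm. The operators $\eps\partial_X$, $\eps\partial_T$ and $\int_0^T\partial_X$ have norms at most $r^2$, $r$ and $r$, and the data differ from their values at $X_0$ by $\OO(r)$. Take the coefficients of $\bU$ in $H^3_{\rm per}$. Near the roll-wave attached to $(X_0,0)$, system \eqref{formal} is then $\OO(r)$-close in $C^1$ to the system in which these three operators are deleted and the data are frozen. The latter has an invertible differential by Lemma~\ref{iso}. For a small $r$ independent of $X_0$, the contraction principle gives a solution at distance $\OO(r)$ from the wave.

As $(n+i+j)!\leq3^{n+i+j}n!\,i!\,j!$, the coefficient of $\eps^n$ in this solution is holomorphic and bounded by $C(3/r^3)^nn!$ for $|X-X_0|<r/6$, $|T|<r^2/6$. By local uniqueness, the coefficient of $\eps^0$ takes values in the family of waves, and its parameters solve \eqref{whitham}. The other coefficients solve the same hyperbolic Cauchy problems as the correctors. By finite speed of propagation, all of them coincide with those of Section~3 on a triangle of fixed size. Hence there are $A,T'>0$ such that $(\bU^n,\nabla\phi^n)$ is bounded in $C^2$ by $A^{n+1}n!$ for $0\leq T\leq T'$.

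Truncate the series at $n_\eps=\lfloor1/(4A\eps)\rfloor$. If $\eps$ is replaced in the truncated sum by a complex $z$ with $|z|\leq2\eps$, the bounds on successive terms decrease by a factor at least $2$. The residual is thus a bounded holomorphic function of $z$, which vanishes to order $n_\eps+1$ at $0$. By Schwarz's lemma it is $\OO(2^{-n_\eps})$ at $z=\eps$. So $U_\eps^{(n_\eps)}$ solves \eqref{mild} up to $\OO(\eps^{-1}2^{-n_\eps})$. It also equals $U_\eps^{(n)}+\OO(\eps^n)$ for each fixed $n$. Statement (S) concludes the proof on $[0,T_1/\eps]$ as soon as $T_1\leq T'$ and $CT_1<(\log2)/(4A)$.\cqfd

\end{document}
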